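\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Cat{\mathbf{Cat}}
\newcommand\Cind{\mathbf{Cat}_{(\infty,\infty)}}
\newcommand\Cbig{\widehat{\mathbf{Cat}}_{(\infty,\infty)}}
\newcommand\Ccoind{\mathbf{Cat}_{(\infty,\infty)}^{\mathrm{coind}}}
\newcommand\SymMon{\mathbf{SymMon}_\infty}
\newcommand\SymMonPres{\mathbf{SymMon}_\infty^{\mathbf{Pres}}}
\newcommand\Algcat{\mathbf{Alg}_{\mathrm{cat}}}
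\newcommand\sA{\mathscr{A}}
\newcommand\sB{\mathscr{B}}
\newcommand\sD{\mathscr{D}}
\newcommand\sK{\mathscr{K}}
\newcommand\sP{\mathscr{P}}
\newcommand\sS{\mathscr{S}}
\newcommand\sV{\mathscr{V}}
\newcommand\sW{\mathscr{W}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\op{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}

\title{Coinductive $(\infty,\infty)$-categories as the terminal fixed point of enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldthorpe proved that $(\infty,\infty)$-categories with inductive equivalences form the initial presentable fixed point of weak enrichment.
We prove that the coinductively complete $(\infty,\infty)$-categories form the terminal fixed point, and in fact the terminal coalgebra, with or without presentability.
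The earlier candidate for this role, the limit of the $(\infty,n)$-categories along localisation, is not a fixed point at all.
Ad\'amek's construction of the terminal coalgebra terminates after exactly $\Omega+\omega$ steps, where $\Omega$ is the first ordinal that is not small.
Finally, there is a proper class of presentable fixed points, and each of them becomes the terminal one when its $\infty$-surjections are inverted.
\end{abstract}

\tableofcontents

\section{Introduction}

An $(\infty,n+1)$-category is a category enriched in $(\infty,n)$-categories.
The work of Gepner and Haugseng \cite{GH15} turns this slogan into a definition.
It associates to each symmetric monoidal $\infty$-category $\sV$ a symmetric monoidal $\infty$-category $\sV\Cat$ of $\sV$-enriched categories, and iterating from spaces produces $\Cat_{(\infty,n)}$ for every finite $n$.
A homotopy theory of $(\infty,\infty)$-categories should therefore be a \emph{fixed point} of enrichment, that is, a symmetric monoidal $\infty$-category with an equivalence $\sV\simeq\sV\Cat$.

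The inclusions $\Cat_{(\infty,n)}\subseteq\Cat_{(\infty,n+1)}$ have right adjoints, which discard the non-invertible top cells, and left adjoints, which invert them.
Write $\Cind$ for the limit along the right adjoints and $\Cat_\omega$ for the limit along the left adjoints.
The main theorem of Goldthorpe's paper \cite{Gol23} is that $\Cind$ is initial among presentably symmetric monoidal fixed points.
This leaves open what the other fixed points are, and whether one of them is terminal.

For strict enrichment, Simpson observed that strict $\omega$-categories form the terminal coalgebra, and Cheng and Leinster \cite{CL19} extended this to Trimble's weak $\omega$-categories.
In both cases Ad\'amek's construction \cite{Ada74} terminates after $\omega$ steps.
For Gepner--Haugseng enrichment, $\omega$ steps produce $\Cat_\omega$.
A terminal property is announced in the abstract of \cite{Gol23}, and is stated for $\Cat_\omega$ in \cite[\S1]{Gol24}, but it is not part of the theorem proved in the current version of \cite{Gol23}.

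More recently, Ozornova, Rovelli and Walde \cite{ORW26}, and independently Gepner and Heine \cite{GHe26}, proved that $\Cat_\omega$ is a reflective localisation of $\Cind$.
Both papers also study an intermediate full subcategory $\Ccoind$.
Its objects are the \emph{coinductively complete} (or hypercomplete) $(\infty,\infty)$-categories, in which every cell admitting an infinite tower of inverses up to higher cells is invertible.
It is shown in \cite{ORW26}, confirming a conjecture of Loubaton, that this is the localisation of $\Cind$ at the $\infty$-surjections.
It is also shown there, building on an example of Henry and Loubaton \cite{HL23}, that $\Cat_\omega\subsetneq\Ccoind\subsetneq\Cind$.

We prove that the intermediate theory is the terminal one.
A \emph{coalgebra} for enrichment is a symmetric monoidal $\infty$-category $\sV$ with a symmetric monoidal functor $\sV\to\sV\Cat$, which need not be an equivalence.

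\begin{maintheorem}[Theorems \ref{thm:terminal} and \ref{thm:terminal-pres}]\label{thm:A}
The $\infty$-category $\Ccoind$ is the terminal coalgebra, and hence the terminal fixed point, for enrichment on symmetric monoidal $\infty$-categories.
The same holds for presentably symmetric monoidal $\infty$-categories and cocontinuous functors.
The unique morphism $\Cind\to\Ccoind$ is left adjoint to the inclusion.
\end{maintheorem}

Together with Goldthorpe's theorem, this places every presentable fixed point $\sV$ in a unique diagram of fixed points $\Cind\to\sV\to\Ccoind$.
The second functor can always be described explicitly, which gives a unicity theorem in dimension $\infty$.
The case $\sV=\Cind$ is the result of \cite{ORW26} just quoted.

\begin{maintheorem}[Theorems \ref{thm:unicity} and \ref{thm:many}]\label{thm:B}
For every presentable fixed point $\sV$, the functor $\sV\to\Ccoind$ has a fully faithful right adjoint, and is the localisation of $\sV$ at its $\infty$-surjections.
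Thus $\Ccoind$ is the only presentable fixed point whose $\infty$-surjections are all invertible.
Without this condition, there is a proper class of pairwise inequivalent presentable fixed points.
\end{maintheorem}

We obtain Theorem \ref{thm:A} by following Ad\'amek's construction to its end.
Put $T_0=*$ and $T_{\alpha+1}=T_\alpha\Cat$, and take limits at limit ordinals.
Let $\Omega$ be the first ordinal that is not small.

\begin{maintheorem}[Theorems \ref{thm:exhaust}, \ref{thm:length} and \ref{thm:omega}]\label{thm:C}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The stages $T_\alpha$, for small $\alpha$ of cofinality $\omega$, form a strictly increasing chain of reflective subcategories of $\Cind$ whose union is $\Ccoind$.
\item The functor $T_{\alpha+1}\to T_\alpha$ is an equivalence if and only if $\alpha\geq\Omega+\omega$.
\item The stage $T_\omega\simeq\Cat_\omega$ is not equivalent to $(\Cat_\omega)\Cat$, even as a plain $\infty$-category.
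\end{enumerate}
\end{maintheorem}

The construction takes so long because the objects of a weakly enriched category are determined only up to equivalence, and the meaning of equivalence changes from one stage to the next.
In this respect enrichment resembles a power set functor, with $\Ccoind$ in the role of Aczel's non-well-founded sets \cite{Acz88}.
The shape of (ii), and the idea of using $\omega$ further steps to discard objects that are too large, come from the work on bounded power set functors of Worrell \cite{Wor05} and of Ad\'amek, Levy, Milius, Moss and Sousa \cite{ALMMS15}.
For comparison, the construction of the initial algebra on symmetric monoidal $\infty$-categories takes exactly $\Omega$ steps \cite[\S3.4]{Gol23}.

\subsection{Organisation of paper}

Section \ref{sec:coalg} sets up the terminal sequence of an arbitrary endofunctor.
Section \ref{sec:stages} studies its small stages in the case of enrichment, and shows that they exhaust $\Ccoind$.
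Section \ref{sec:fixed} deduces the main theorems.
Appendix \ref{adx} contains two families of strict examples, and a rigidity lemma needed for Theorem \ref{thm:C}(iii).

\subsection{Notation and terminology}\label{ssec:notation}

An $\infty$-category is an $(\infty,1)$-category, and $\sS$ is the $\infty$-category of small spaces.
A map of spaces is \emph{surjective} if it is so on $\pi_0$.
A \emph{reflective localisation} is a functor with a fully faithful right adjoint.
In any monoidal $\infty$-category we write $\Gamma=\Map(\mathbf 1,-)$, where $\mathbf 1$ is the unit.

As in \cite{Lur09}, we use nested Grothendieck universes.
Members of the first are \emph{small}, members of the second are \emph{large}, and $\Omega$ is the inaccessible cardinal that bounds the first.
Let $\SymMon$ be the $\infty$-category of large symmetric monoidal $\infty$-categories and strong symmetric monoidal functors.
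Let $\SymMonPres$ be the subcategory of presentably symmetric monoidal $\infty$-categories and cocontinuous functors.
The former has large limits and the latter has small limits, both computed on underlying $\infty$-categories \cite[Lemma 3.1.14]{Gol23}.

The objects of $\sV\Cat$ are the $\sV$-categories with a small set of equivalence classes of objects.
When $\sV$ is locally small, this is the usual requirement that the space of objects be small.

\section{Coalgebras of an \texorpdfstring{$\infty$}{infinity}-endofunctor}\label{sec:coalg}

Fix an $\infty$-category $\sK$, a functor $F:\sK\to\sK$, and a limit ordinal $\mu$ such that $\sK$ has limits indexed by $\alpha^\op$ for all $\alpha<\mu$.
An \emph{$F$-coalgebra} is a pair $(V,\nu)$ with $\nu:V\to FV$.
A homomorphism $(V,\nu)\to(W,\nu')$ is a map $h:V\to W$ with a homotopy $\nu' h\simeq Fh\circ\nu$.
The \emph{fixed points} are the coalgebras for which $\nu$ is invertible.

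This section is a form of the dual of Ad\'amek's theorem \cite{Ada74,Gol23}.
We give proofs because we need a universal property of every stage, and not only of the last.

\subsection{The terminal sequence}

For a self-map $\varphi$ of a space, let $\Fix(\varphi)$ be the homotopy equaliser of $\varphi$ and the identity.
This construction commutes with limits.
For maps $a:B\to A$ and $b:A\to B$ we have
\begin{equation}\label{eq:roll}
\Fix(ab)\simeq\Fix(ba),
\end{equation}
since both are the space of tuples $(x,\,y,\,x\simeq ay,\,y\simeq bx)$.

\begin{definition}
A \emph{terminal sequence} for $F$ is a functor $T:\mu^\op\to\sK$ with an equivalence $T_{\alpha+1}\simeq FT_\alpha$ natural in $\alpha$, such that $T_0$ is terminal and $T_\lambda\simeq\varprojlim_{\alpha<\lambda}T_\alpha$ for limit ordinals $\lambda$.
Write $p_\beta:T_\alpha\to T_\beta$ for the transition maps, and $t_\alpha:FT_\alpha\simeq T_{\alpha+1}\to T_\alpha$ for the transition map of length one.
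\end{definition}

Naturality gives
\begin{equation}\label{eq:natural}
t_{\alpha+1}\simeq Ft_\alpha,\qquad p_{\beta+1}\circ t_\alpha\simeq Fp_\beta\quad(\beta<\alpha).
\end{equation}
It follows by induction that if $t_\alpha$ is invertible, then so are all transition maps between stages $\geq\alpha$.

\begin{lemma}\label{lem:sequence}
The space of terminal sequences for $F$ is contractible.
\end{lemma}
\begin{proof}
For $\gamma\leq\mu$, let $\sD_\gamma$ be the maximal subgroupoid of $\Fun(\gamma^\op,\sK)$.
Composing with $F$ and then taking the right Kan extension along the successor map defines a self-map $\Xi_\gamma$ of $\sD_\gamma$, with $(\Xi_\gamma T)_\alpha=\varprojlim_{\beta<\alpha}FT_\beta$.
The successor map is fully faithful, so $\Fix(\Xi_\mu)$ is the space of terminal sequences.

We show by induction that $\Fix(\Xi_\gamma)$ is contractible.
If $\gamma$ is zero or a limit, then $(\sD_\gamma,\Xi_\gamma)$ is the limit of the earlier pairs.
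For a successor, the formula shows that $\Xi_{\gamma+1}$ factors as the restriction $\sD_{\gamma+1}\to\sD_\gamma$ followed by a map $\sD_\gamma\to\sD_{\gamma+1}$.
The composite in the other order is $\Xi_\gamma$, so \eqref{eq:roll} applies.
\end{proof}

In the language of \cite{CUV09}, the next lemma says that each $(T_\alpha,t_\alpha)$ is a corecursive algebra.

\begin{lemma}\label{lem:canonical}
For every coalgebra $(V,\nu)$ and every $\alpha<\mu$, the space of maps $q_\alpha:V\to T_\alpha$ equipped with a homotopy $q_\alpha\simeq t_\alpha\circ Fq_\alpha\circ\nu$ is contractible.
These maps are compatible with the $p_\beta$ and with coalgebra homomorphisms, and $q_{\alpha+1}\simeq Fq_\alpha\circ\nu$.
\end{lemma}
\begin{proof}
The space in question is $\Fix(\varphi_\alpha)$, where $\varphi_\alpha(q)=t_\alpha\circ Fq\circ\nu$.
It is functorial in $\alpha$ and in $(V,\nu)$.
If $\alpha$ is zero or a limit, then it is the limit of the earlier spaces.
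For a successor, consider the maps $a(q)=t_\alpha q$ and $b(q)=Fq\circ\nu$ between $\Map(V,T_{\alpha+1})$ and $\Map(V,T_\alpha)$.
We have $ab=\varphi_\alpha$, and $ba\simeq\varphi_{\alpha+1}$ by \eqref{eq:natural}.
Contractibility follows by induction from \eqref{eq:roll}, and it implies the compatibilities.
Finally, $q_{\alpha+1}\simeq ba(q_{\alpha+1})\simeq b(q_\alpha)$.
\end{proof}

\begin{corollary}\label{cor:adamek}
Let $(V,\nu)$ be a fixed point.
Then $q_\alpha:V\to T_\alpha$ is invertible if and only if $t_\alpha$ is invertible and $V$ is a terminal coalgebra.
\end{corollary}
\begin{proof}
If $q_\alpha$ is invertible, then so is $t_\alpha$, because $q_\alpha\simeq t_\alpha\circ Fq_\alpha\circ\nu$.
Whenever $t_\alpha$ is invertible, Lemma \ref{lem:canonical} says that $(T_\alpha,t_\alpha^{-1})$ is a terminal coalgebra, and that $q_\alpha$ is the unique homomorphism to it.
Both implications follow.
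\end{proof}

\section{Approximating higher categories}\label{sec:stages}

From now on, $T$ is the terminal sequence of $(-)\Cat$ on $\SymMon$.
In this section all ordinals are small.
By Lemma \ref{lem:sequence}, the small stages also form the terminal sequence in $\SymMonPres$.
In particular they are presentable, and $q_\alpha:\sV\to T_\alpha$ is cocontinuous for every coalgebra $\sV$ in $\SymMonPres$.

\subsection{The enrichment functor}\label{ssec:enrichment}

Let $\Algcat(\sV)$ be the $\infty$-category of categorical algebras in $\sV$.
Such an algebra $\cC$ has a space of objects $\Ob\cC$, homs $\cC(x,y)\in\sV$, and an underlying Segal space with mapping spaces $\Gamma\cC(x,y)$.
Let $\Inv_\cC(x,y)\subseteq\Gamma\cC(x,y)$ be the union of the components of invertible morphisms.
There is a natural map to $\Inv_\cC(x,y)$ from the space of paths from $x$ to $y$ in $\Ob\cC$.
The algebra $\cC$ is \emph{complete}, or a \emph{$\sV$-category}, if this map is always an equivalence.
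In particular, a fully faithful functor between $\sV$-categories is injective on $\pi_0\Ob$.

We call a functor \emph{surjective} if it is surjective on $\Ob$.
We say that it \emph{acts on homs} by a given class of maps if each map that it induces on homs is equivalent to a member of that class.
We use the following results.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E:fib}
The functor $\Ob:\Algcat(\sV)\to\sS$ is a cartesian fibration whose cartesian morphisms are the fully faithful functors.
A lax monoidal functor $F$ induces a functor $F_!$ on categorical algebras, which keeps the objects and applies $F$ to the homs \cite[\S4.3, \S5.3]{GH15}.
The construction $\Algcat(-)$ preserves limits of towers \cite[Corollary 3.2.9]{Gol23}.
\item\label{E:completion}
The inclusion $\sV\Cat\subseteq\Algcat(\sV)$ has a left adjoint $\cC\mapsto\cC^\wedge$, called completion.
Its unit is fully faithful and surjective, and it inverts all fully faithful surjective functors \cite[Theorem 5.6.6]{GH15}.
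\item\label{E:endo}
Enrichment is an endofunctor of $\SymMon$ and of $\SymMonPres$, sending $F$ to $F_*=(F_!-)^\wedge$; see \cite[Corollary 5.7.12, Proposition 5.7.16]{GH15} and \cite{Hau23}.
The unit of $\sV\Cat$ is the completion of the algebra with one object and hom $\mathbf 1$.
Hence $\Gamma\cC\simeq\Ob\cC$, and the map $\Gamma\cC\to\Gamma F_*\cC$ is the effect on objects of $F_!\cC\to F_*\cC$.
\item\label{E:adj}
If $F$ in $\SymMonPres$ has right adjoint $G$, then $F_!\dashv G_!$.
The unit and counit are the identity on objects, and are those of $F\dashv G$ on homs.
The functor $G_!$ preserves completeness, and so $F_*\dashv G_!$ \cite[\S4.3, Proposition 5.7.17]{GH15}.
\item\label{E:initial}
With its cartesian product, $\Cind$ is the initial fixed point in $\SymMonPres$ \cite[Theorem 3.3.5]{Gol23}.
We identify $\Cind$ with $(\Cind)\Cat$.
\end{enumerate}

The \emph{iterated homs} of $X\in\Cind$ are $X$ itself, its homs, their homs, and so on.
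A functor is an equivalence if and only if it is an equivalence on the object spaces of all iterated homs.
Indeed, this holds in $\Cat_{(\infty,n)}$ by induction on $n$, and hence in the limit.

The suspension $\Sigma Y$ has objects $0,1$, trivial endomorphisms, and homs $\Sigma Y(0,1)=Y$ and $\Sigma Y(1,0)=\emptyset$.
As a functor to bipointed objects, $\Sigma$ is a fully faithful left adjoint of $(X,x,y)\mapsto X(x,y)$.
The boundary inclusion $\partial D_k\to D_k$ of the $k$-globe is $\Sigma^k(\emptyset\to *)$.
By the previous paragraph, the globes detect equivalences.

\begin{lemma}\label{lem:adjunction}
Let $F:\sV\to\sW$ be a morphism of $\SymMonPres$ with right adjoint $G$.
The unit and counit of $F_*\dashv G_!$ are surjective, and act on homs by units and counits of $F\dashv G$, respectively.
If $G$ is fully faithful, then so is $G_!$, and its image consists of the $\sV$-categories whose homs lie in the image of $G$.
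\end{lemma}
\begin{proof}
The unit is the composite $\cC\to G_!F_!\cC\to G_!F_*\cC$, and the counit is the completion of $F_!G_!\cD\to\cD$.
So the first claim follows from \ref{E:completion} and \ref{E:adj}.
Being surjective, the unit and counit are invertible exactly when they are fully faithful.
This gives the second claim.
\end{proof}

Enrichment need not preserve limits of towers, but the comparison functor is always a localisation.

\begin{proposition}\label{prop:tower}
Let $\sW$ be the limit of a tower $F_n:\sW_{n+1}\to\sW_n$, $n<\omega$, in $\SymMonPres$.
Then the comparison functor $t:\sW\Cat\to\varprojlim_n(\sW_n\Cat)$ has a fully faithful right adjoint $R$.
Each unit $\cD\to Rt\cD$ is fully faithful.
If $Z=(\cC_n)_n$, then each hom of $RZ$ projects in $\sW_n$ to a hom of $\cC_n$.
\end{proposition}
\begin{proof}
An object $Z$ of the limit consists of $\sW_n$-categories $\cC_n$ and fully faithful surjective functors $(F_n)_!\cC_{n+1}\to\cC_n$.
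Let $S=\varprojlim_n\Ob\cC_n$.
This is the limit of a countable tower of surjections, so each projection $S\to\Ob\cC_n$ is surjective.
Let $\cA_n\to\cC_n$ be a cartesian lift of this projection.
It is fully faithful and surjective, so $\cA_n^\wedge\simeq\cC_n$.

The composite $(F_n)_!\cA_{n+1}\to(F_n)_!\cC_{n+1}\to\cC_n$ is another cartesian lift of the same projection.
We obtain equivalences $(F_n)_!\cA_{n+1}\simeq\cA_n$ over $\cC_n$ that are the identity on $S$.
By \ref{E:fib}, they define an algebra $\cA\in\Algcat(\sW)$ with $t(\cA^\wedge)\simeq Z$.

Let $\cD\in\Algcat(\sW)$ have images $\cD_n\in\Algcat(\sW_n)$.
Since $\cA_n\to\cC_n$ is cartesian,
\[
\Map(\cD_n,\cA_n)\simeq\Map(\cD_n,\cC_n)\times_{\Map(\Ob\cD,\Ob\cC_n)}\Map(\Ob\cD,S).
\]
Passing to the limit gives
\[
\Map(\cD,\cA)\simeq\varprojlim_n\Map(\cD_n,\cC_n)\simeq\Map(t(\cD^\wedge),Z).
\]
The right side is unchanged by completing $\cD$, so $\cA$ is complete.
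Thus $RZ=\cA$ defines a right adjoint whose counit is invertible, and its homs are as claimed.

Finally, $t$ inverts each unit.
A functor inverted by $t$ is fully faithful, because the projections $\sW\to\sW_n$ are jointly conservative.
\end{proof}

\subsection{Transfinite Postnikov stages}

Consider the functors $q_\alpha:\Cind\to T_\alpha$ of Lemma \ref{lem:canonical}, and let $N_\alpha$ be the right adjoint of $q_\alpha$.
We have $q_{\alpha+1}\simeq(q_\alpha)_*$.
For $Y\in\Cind$, applying $q_\alpha$ to maps $*\to Y$ gives a map of spaces
\[
e_\alpha:\Ob Y\to\Gamma q_\alpha Y.
\]
Call $X$ \emph{$\alpha$-local} if the unit $X\to N_\alpha q_\alpha X$ is invertible.
For $\alpha=\omega$, the first assertion below is the localisation theorem of \cite{ORW26,GHe26}.

\begin{proposition}\label{prop:reflective}
Let $\alpha$ have cofinality $\omega$.
Then $q_\alpha:\Cind\to T_\alpha$ is a reflective localisation.
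An object $X$ is $\alpha$-local if and only if $e_\alpha$ is an equivalence for every iterated hom of $X$.
\end{proposition}
\begin{proof}
We drop the subscript $\alpha$ from $q$, $N$ and $t$.
Choose a cofinal sequence $\alpha_0<\alpha_1<\cdots$ in $\alpha$.
Then $T_\alpha$ is the limit of the $T_{\alpha_n}$, and also of the $T_{\alpha_n+1}=T_{\alpha_n}\Cat$.
By \eqref{eq:natural}, $t$ is the comparison functor of Proposition \ref{prop:tower}, so it has a fully faithful right adjoint $R$.
Since $q\simeq t\circ q_*$, the adjunction $q\dashv N$ is the composite of $q_*\dashv N_!$ and $t\dashv R$.
In particular,
\begin{equation}\label{eq:N}
N\simeq N_!\circ R.
\end{equation}

The counit $\varepsilon_Z:qNZ\to Z$ is therefore equivalent to $t(\varepsilon'_{RZ})$, where $\varepsilon'$ is the counit of $q_*\dashv N_!$.
We show by induction on $\beta\leq\alpha$ that $p_\beta$ inverts $\varepsilon_Z$ for all $Z$.
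This is clear when $\beta$ is zero or a limit.
For a successor, \eqref{eq:natural} gives $p_{\beta+1}(\varepsilon_Z)\simeq(p_\beta)_*(\varepsilon'_{RZ})$.
By Lemma \ref{lem:adjunction}, $\varepsilon'_{RZ}$ is surjective and acts on homs by components of $\varepsilon$, which $p_\beta$ inverts.
So $(p_\beta)_*$ inverts it by \ref{E:completion}.
The case $\beta=\alpha$ shows that $N$ is fully faithful.

The unit $\eta_X$ is the composite $X\to N_!q_*X\to N_!Rtq_*X$.
The first functor is $\eta_{X(x,y)}$ on the hom from $x$ to $y$, and the second is fully faithful by Proposition \ref{prop:tower}.
Iterating, the map that $\eta_X$ induces on an iterated hom $Y$ is $\eta_Y$.
On objects, $\eta_Y$ is $e_\alpha:\Ob Y\to\Ob NqY\simeq\Gamma qY$.
The criterion follows.
\end{proof}

\subsection{Reversible arrows}

An \emph{arrow} of $X\in\Cind$ is a cell of positive dimension, that is, a point $f\in\Ob Y(x,y)$ for an iterated hom $Y$ of $X$.
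It is \emph{invertible} if it lies in $\Inv_Y(x,y)$.
We consider arrows up to equivalence, so that they form the small set $\coprod_{k\geq1}\pi_0\Map(D_k,X)$.

\begin{definition}
A set $J$ of arrows is \emph{self-inverting} if, for each $f:x\to y$ in $J$, there are arrows $g,h:y\to x$ together with arrows $\id_x\to gf$ and $fh\to\id_y$, the last two belonging to $J$.
An arrow is \emph{reversible} if it belongs to a self-inverting set.
We call $X$ \emph{coinductively complete} if its reversible arrows are invertible, and write $\Ccoind$ for the full subcategory of such $X$.
\end{definition}

Reversible arrows are the coinductive isomorphisms of \cite[\S5]{ORW26}.
Invertible arrows are reversible, and functors preserve reversibility.

\begin{lemma}\label{lem:fixed}
The subcategory $\Ccoind$ is closed under finite products, and $X$ belongs to it if and only if all homs of $X$ do.
Hence it is a fixed point, and its inclusion into $\Cind$ is a coalgebra homomorphism in $\SymMon$.
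\end{lemma}
\begin{proof}
An arrow of a product is invertible when its components are, which gives the first claim.
The homs of a coinductively complete $X$ are clearly coinductively complete.
Conversely, suppose that the homs of $X$ are coinductively complete.
The only arrows left to check are the $1$-cells.
If $f:x\to y$ is a reversible $1$-cell, then its witnesses $\id_x\to gf$ and $fh\to\id_y$ are reversible arrows of homs of $X$, and so are invertible.
Thus $f$ has a left and a right inverse.
\end{proof}

For an iterated hom $Y$ of $X$, the maps $e_\alpha:\Ob Y(x,y)\to\Gamma q_\alpha(Y(x,y))$ form a map from the underlying Segal space of $Y$ to that of $(q_\alpha)_!Y$.
Let $I_\alpha(X)$ be the set of arrows of $X$ that become invertible under these maps.
The sets $I_\alpha(X)$ decrease as $\alpha$ grows.

\begin{lemma}\label{lem:paths}
Let $x,y$ be objects of $Y\in\Cind$.
\begin{enumerate}[label=(\alph*)]
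\item The map $e_{\alpha+1}:\Ob Y\to\Gamma q_{\alpha+1}Y$ is surjective.
\item Its effect on paths from $x$ to $y$ is the restriction $\Inv_Y(x,y)\to\Inv_{(q_\alpha)_!Y}(x,y)$ of $e_\alpha$.
\item If some arrow $x\to y$ lies in $I_\alpha(Y)$, then $e_{\alpha+1}x\simeq e_{\alpha+1}y$. The converse holds if $\alpha$ is a successor.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{E:endo}, $e_{\alpha+1}$ is the effect on objects of the fully faithful surjective functor $(q_\alpha)_!Y\to(q_\alpha)_*Y$.
This proves (a).
It also proves (b), since $Y$ and $(q_\alpha)_*Y$ are complete.
By (b), we have $e_{\alpha+1}x\simeq e_{\alpha+1}y$ exactly when $\Inv_{(q_\alpha)_!Y}(x,y)$ is nonempty.
If $\alpha$ is a successor, then every point of this space comes from an arrow $x\to y$, by (a) for $Y(x,y)$.
This proves (c).
\end{proof}

\begin{lemma}\label{lem:stabilise}
Every $I_\alpha(X)$ contains the reversible arrows.
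If $X$ has at most $\kappa$ arrows, where $\kappa$ is infinite, then $I_\beta(X)$ equals the set of reversible arrows for some $\beta<\kappa^+$.
\end{lemma}
\begin{proof}
We prove the first claim by induction on $\alpha$.
The set $I_0(X)$ contains every arrow.
At a limit $\lambda$, the underlying Segal space of $(q_\lambda)_!Y$ is the limit of the earlier ones.
A morphism is invertible exactly when composition with it gives equivalences of mapping spaces, so $I_\lambda(X)=\bigcap_{\alpha<\lambda}I_\alpha(X)$.
For the successor step, let $f$ be reversible.
Its witnesses $\id_x\to gf$ and $fh\to\id_y$ lie in $I_\alpha(X)$.
By Lemma \ref{lem:paths}(c), $e_{\alpha+1}g$ and $e_{\alpha+1}h$ are then left and right inverses of $e_{\alpha+1}f$.

For the second claim, counting gives $\gamma<\kappa^+$ with $I_{\gamma+1}(X)=I_{\gamma+2}(X)$.
It suffices to show that this set is self-inverting, so let $f:x\to y$ belong to it.
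Then $e_{\gamma+2}f$ has an inverse, which has the form $e_{\gamma+2}g$ by Lemma \ref{lem:paths}(a).
Thus $e_{\gamma+2}$ identifies $\id_x$ with $gf$, and $fg$ with $\id_y$.
Lemma \ref{lem:paths}(c) provides arrows $\id_x\to gf$ and $fg\to\id_y$ in $I_{\gamma+1}(X)$.
\end{proof}

\begin{theorem}\label{thm:exhaust}
If $\alpha$ has cofinality $\omega$, then every $\alpha$-local object is coinductively complete.
Conversely, if $I_\beta(X)$ consists of invertible arrows, then $X$ is $(\beta+\omega)$-local.
Hence every $X\in\Ccoind$ is $(\beta+\omega)$-local for all sufficiently large small ordinals $\beta$.
\end{theorem}
\begin{proof}
If $X$ is $\alpha$-local, then $I_\alpha(X)$ consists of invertible arrows by Proposition \ref{prop:reflective}.
It contains the reversible arrows by Lemma \ref{lem:stabilise}, so $X$ is coinductively complete.

Now suppose that $I_\beta(X)$ consists of invertible arrows.
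Recall that a map of spaces is $0$-connective if it is surjective, and $(n+1)$-connective if it is surjective and $n$-connective on all path spaces.
We claim that
\[
e_{\beta+n+1}:\Ob Y\to\Gamma q_{\beta+n+1}Y
\]
is $n$-connective for every iterated hom $Y$ of $X$.
These maps are all surjective by Lemma \ref{lem:paths}(a).
Assume the claim for $n$, and put $\gamma=\beta+n+1$.
Since $I_\gamma(X)$ consists of invertible arrows, $\Inv_Y(x,y)$ is the full preimage of $\Inv_{(q_\gamma)_!Y}(x,y)$ under $e_\gamma$.
By Lemma \ref{lem:paths}(b), the effect of $e_{\gamma+1}$ on paths is therefore a base change of the map $e_\gamma$ for $Y(x,y)$, which is $n$-connective.
This proves the claim.

Each fibre of $e_{\beta+\omega}:\Ob Y\to\varprojlim_n\Gamma q_{\beta+n}Y$ is thus the limit of a tower of spaces whose connectivity tends to infinity.
Such a limit is contractible by the Milnor sequence.
So $X$ is $(\beta+\omega)$-local by Proposition \ref{prop:reflective}.
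The last assertion follows from Lemma \ref{lem:stabilise}.
\end{proof}

\begin{corollary}\label{cor:conservative}
The functors $q_\alpha:\Ccoind\to T_\alpha$, for small $\alpha$, are jointly conservative.
\end{corollary}
\begin{proof}
The source and target of any morphism are $\alpha$-local for a common $\alpha$, and $q_\alpha$ is fully faithful on $\alpha$-local objects.
\end{proof}

\section{Fixed points of enrichment}\label{sec:fixed}

We now allow large ordinals, and put $\Lambda=\Omega+\omega$.
A hat denotes a construction carried out in the next universe.
Thus Section \ref{sec:stages} applies to $\hat q_\alpha:\Cbig\to\hat T_\alpha$ and its right adjoint $\hat N_\alpha$ for all large $\alpha$.
We regard $\Cind$ as the full subcategory of $\Cbig$ on the objects whose iterated homs all have small spaces of objects.

Similarly, $T_\alpha$ is a full symmetric monoidal subcategory of $\hat T_\alpha$, described recursively as follows.
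A $\hat T_\alpha$-category lies in $T_{\alpha+1}$ if its homs lie in $T_\alpha$ and its set $\pi_0\Ob$ is small.
At a limit $\lambda$, an object lies in $T_\lambda$ if its projections lie in the earlier $T_\alpha$.
Indeed, these subcategories form a terminal sequence for $(-)\Cat$, so Lemma \ref{lem:sequence} applies.
Since completion maps are fully faithful and surjective, induction shows that $\hat q_\alpha$ carries $\Cind$ into $T_\alpha$.
By Lemma \ref{lem:canonical}, its restriction is $q_\alpha$.

\subsection{The terminal coalgebra}

\begin{theorem}\label{thm:terminal}
The functor $q_\Lambda:\Ccoind\to T_\Lambda$ is an equivalence.
Consequently $t_\Lambda$ is an equivalence, and $\Ccoind$ is the terminal coalgebra for $(-)\Cat$ on $\SymMon$.
\end{theorem}
\begin{proof}
Each $X\in\Ccoind$ has a small set of arrows, so $I_\Omega(X)$ consists of invertible arrows by Lemma \ref{lem:stabilise}.
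By Theorem \ref{thm:exhaust}, $X$ is $\Lambda$-local in $\Cbig$.
Hence $q_\Lambda$ is fully faithful on $\Ccoind$.

Let $Z\in T_\Lambda$.
The ordinal $\Lambda$ has cofinality $\omega$.
So $\hat q_\Lambda\hat N_\Lambda Z\simeq Z$ by Proposition \ref{prop:reflective}, and $\hat N_\Lambda Z$ is coinductively complete by Theorem \ref{thm:exhaust}.
It remains to show that $\hat N_\Lambda Z$ lies in $\Cind$.

Let $Z_n\in T_{\Omega+n}$ be the projections of $Z$.
For $n\geq2$, both $Z_n$ and its homs are enriched categories with small $\pi_0\Ob$.
By completeness, $\pi_1(\Ob Z_n,x)$ is a subset of $\pi_0\Ob Z_n(x,x)$.
So the space $\Gamma Z_n=\Ob Z_n$ has small $\pi_0$ and small fundamental groups.
The Milnor sequence now shows that
\[
\Ob\hat N_\Lambda Z\simeq\Gamma Z\simeq\varprojlim_n\Gamma Z_n
\]
has small $\pi_0$.

By \eqref{eq:N}, each hom of $\hat N_\Lambda Z$ has the form $\hat N_\Lambda Z'$, where $Z'$ is a hom of $\hat RZ$.
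By Proposition \ref{prop:tower}, $Z'$ projects in $\hat T_{\Omega+n}$ to a hom of $Z_{n+1}$, so $Z'\in T_\Lambda$.
The previous paragraph therefore shows that $\pi_0\Ob Y$ is small for every iterated hom $Y$ of $\hat N_\Lambda Z$.
The loop space of $\Ob Y$ at $x$ is a union of components of $\Ob Y(x,x)$.
By induction on $k$, all the groups $\pi_k(\Ob Y,x)$ are small.
Hence $\hat N_\Lambda Z\in\Cind$, and $q_\Lambda$ is essentially surjective.
The consequences follow from Corollary \ref{cor:adamek}.
\end{proof}

\begin{theorem}\label{thm:terminal-pres}
The unique coalgebra homomorphism $L:\Cind\to\Ccoind$ is left adjoint to the inclusion.
Moreover, $\Ccoind$ is presentably symmetric monoidal, and is the terminal coalgebra for $(-)\Cat$ on $\SymMonPres$.
\end{theorem}
\begin{proof}
We have $q_\Lambda L\simeq q_\Lambda$.
By the preceding proof, $L$ is therefore the restriction of the reflector $\hat N_\Lambda\hat q_\Lambda$, and so it is left adjoint to the inclusion.

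For presentability we use a walking coinductive isomorphism, as in \cite[\S5]{ORW26}.
Given $k\geq1$, start from $D_k$ with its top cell marked.
For each newly marked arrow $f:x\to y$, freely attach arrows $g,h:y\to x$, and then marked arrows $\id_x\to gf$ and $fh\to\id_y$.
Let $W_k$ be the result of repeating this $\omega$ times.
Its marked arrows form a self-inverting set, and every reversible $k$-cell $D_k\to X$ extends to $W_k$.
If $X$ is local with respect to the units $W_k\to LW_k$, then each reversible arrow of $X$ is the image of a reversible arrow of some $LW_k$, and hence is invertible.
Conversely, coinductively complete objects are local with respect to all units.
So $\Ccoind$ is the localisation of $\Cind$ at a set of maps, and is presentable \cite[Proposition 5.5.4.15]{Lur09}.
Since $L$ preserves finite products, the product of $\Ccoind$ is cocontinuous in each variable.

Let $\sV$ be a coalgebra in $\SymMonPres$.
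The cocontinuous homomorphisms $\sV\to\Ccoind$ form a union of components of the contractible space of all homomorphisms.
It therefore suffices to show that the unique homomorphism $U$ is cocontinuous.
Let $\alpha$ be small.
The functor $q_\alpha:\Ccoind\to T_\alpha$ is cocontinuous, because its composite with $L$ is.
The composite $q_\alpha U$ is the functor $q_\alpha$ of $\sV$, which is also cocontinuous.
Corollary \ref{cor:conservative} now shows that $U$ preserves small colimits.
\end{proof}

\subsection{The length of Ad\'amek's construction}

For the lower bound we use a well-founded variant of iterated spans in an ordinal.
Write $a\wedge b=\min(a,b)$.
For each ordinal $\gamma$, Example \ref{ex:ordinal} constructs a strict $\omega$-category $X_\gamma$ whose objects are the ordinals $a<\gamma$, and whose homs are
\[
X_\gamma(a,a)=X_{a+1},\qquad X_\gamma(a,b)=X_{a\wedge b}\quad(a\neq b).
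\]
Composition of $1$-cells is $\wedge$, and $\id_a=a$.
The only invertible arrows are identities, so $X_\gamma$ is an $(\infty,\infty)$-category whose spaces of cells are discrete.
For $\beta\leq\gamma$, it contains $X_\beta$ as a full subcategory.
For $a<\gamma$, there is a retraction $a\wedge-:X_\gamma\to X_{a+1}$, which acts on homs by $a\wedge-$ again.

\begin{lemma}\label{lem:ordinals}
Each $X_\gamma$ is coinductively complete.
If $\alpha\leq\beta\leq\gamma$, then $\hat q_\alpha$ inverts the inclusion $X_\beta\to X_\gamma$.
\end{lemma}
\begin{proof}
Every arrow is a $1$-cell $c:a\to b$ of some $X_\delta$, and it is a non-identity exactly when $c<a\wedge b$.
Suppose there is a reversible non-identity arrow, and choose one with $c$ least.
There are then $g:b\to a$ and a reversible arrow $c':a\to g\wedge c$ in $X_\delta(a,a)$.
Since $g\wedge c\leq c<a$, the source and target of $c'$ differ.
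So $c'$ is a non-identity with $c'<g\wedge c\leq c$, which is a contradiction.

We prove the second claim by induction on $\alpha$.
Only the successor step needs an argument, so let $\alpha+1\leq\beta\leq\gamma$.
The image of $X_\beta\to X_\gamma$ under $\hat q_{\alpha+1}=(\hat q_\alpha)_*$ is fully faithful.
To see that it is surjective, we show that $e_{\alpha+1}$ identifies $\alpha$ with each $b$ satisfying $\alpha<b<\gamma$.

Let $Y\subseteq X_\gamma$ be the full subcategory on $\{\alpha,b\}$, and consider $\alpha\wedge-:Y\to X_{\alpha+1}$.
On homs this gives maps $X_\delta\to X_{\alpha+1}$ with $\delta\in\{\alpha,\alpha+1,b+1\}$, each of which restricts to the inclusion on $X_\alpha$.
By induction and two-out-of-three, $\hat q_\alpha$ inverts these maps.
So $\hat q_{\alpha+1}(\alpha\wedge-)$ is fully faithful, and therefore injective on $\pi_0\Ob$.
As $\alpha\wedge\alpha=\alpha\wedge b$, the objects $\alpha$ and $b$ are identified in $\hat q_{\alpha+1}Y$, and hence in $\hat q_{\alpha+1}X_\gamma$.
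\end{proof}

\begin{theorem}\label{thm:length}
The functor $t_\alpha:T_{\alpha+1}\to T_\alpha$ is an equivalence if and only if $\alpha\geq\Omega+\omega$.
If $\alpha<\alpha'$ are small ordinals of cofinality $\omega$, then the $\alpha$-local objects of $\Cind$ form a proper subclass of the $\alpha'$-local objects.
\end{theorem}
\begin{proof}
Theorem \ref{thm:terminal} covers $\alpha\geq\Omega+\omega$.
If an earlier $t_\alpha$ were invertible, then so would be some $t_{\Omega+n}$ with $n<\omega$.
By Corollary \ref{cor:adamek}, the functor $q_{\Omega+n}:\Ccoind\to T_{\Omega+n}$ would be an equivalence.
We show that it is not essentially surjective.

Put $Z=\hat q_\Omega X_\Omega$.
For small $\alpha$, Lemma \ref{lem:ordinals} gives $\hat q_\alpha X_\Omega\simeq q_\alpha X_\alpha\in T_\alpha$, so $Z\in T_\Omega$.
We claim that $e_\Omega:\Omega\to\pi_0\Gamma Z$ is injective.
Given a small $\delta$, choose by Theorem \ref{thm:exhaust} a small $\alpha$ for which $X_\delta$ is $\alpha$-local.
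Then $e_\alpha$ is injective on $\pi_0\Ob X_\delta$, and hence so is $e_{\alpha+1}$.
The functor $\hat q_{\alpha+1}X_\delta\to\hat q_{\alpha+1}X_\Omega$ is fully faithful, so the ordinals below $\delta$ remain distinct in $\pi_0\Gamma\hat q_{\alpha+1}X_\Omega$.
This proves the claim, and so $\Gamma Z$ is not small.

On the other hand, for $Y\in\Ccoind$ the space $\Gamma q_\Omega Y\simeq\varprojlim_{\beta<\Omega}\Gamma q_{\beta+\omega}Y$ is equivalent to $\Ob Y$ by Theorem \ref{thm:exhaust}, and is thus small.
So $Z$ is not of the form $q_\Omega Y$.

Now put $Z_n=\hat q_{\Omega+n}\Sigma^nX_\Omega$.
For $n\geq1$, it has at most two objects up to equivalence, and its homs are $Z_{n-1}$ and the images of $\emptyset$ and $*$.
By induction, $Z_n\in T_{\Omega+n}$.
Suppose that $Z_n\simeq q_{\Omega+n}X$ with $X\in\Ccoind$.
Passing to homs $n$ times gives $Z\simeq q_\Omega Y$ for an iterated hom $Y$ of $X$, which we have excluded.

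For the last assertion, $q_\alpha$, $q_{\alpha+1}$ and $q_{\alpha'}$ are reflective localisations of $\Cind$ by Proposition \ref{prop:reflective} and Lemma \ref{lem:adjunction}.
Each factors through the next, so their classes of local objects increase.
The first two classes differ because $t_\alpha$ is not an equivalence.
\end{proof}

\subsection{The limit along localisations}

Let $\Cat_{<0}\subseteq\Cind$ consist of the terminal objects, and let $\Cat_{<n+1}$ consist of the objects whose homs lie in $\Cat_{<n}$.
Write $\Cat_{<\omega}$ for the union.
By Lemma \ref{lem:adjunction} and induction, $q_n$ is the reflector onto $\Cat_{<n}$.
Now $\Cat_{<2}$ consists of the posets, and $\Cat_{<n+2}$ of the $(n,n+1)$-categories.
So $T_\omega$ is the limit of the $(n,n+1)$-categories along their reflectors, and this limit is $\Cat_\omega$ by \cite[Theorem 1.10.4]{GHe26}.

Theorem \ref{thm:length} shows that the canonical functor $(\Cat_\omega)\Cat\to\Cat_\omega$ is not an equivalence.
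We can also rule out every other functor.

\begin{theorem}\label{thm:omega}
The $\infty$-categories $\Cat_\omega$ and $(\Cat_\omega)\Cat$ are not equivalent.
\end{theorem}
\begin{proof}
Regard $T_\omega$ and $T_{\omega+1}$ as reflective subcategories of $\Cind$.
Both contain $\Cat_{<\omega}$.
Consider the following property of such a subcategory: a morphism $u$ in it is invertible whenever $\Map(u,X)$ is invertible for all $X\in\Cat_{<\omega}$.
By Lemma \ref{lem:rigid}, this property is invariant under equivalences between such subcategories.

The hypothesis on $u$ says that every $q_nu$ is invertible, or equivalently that $q_\omega u$ is invertible.
So $T_\omega$ has the property, and $T_{\omega+1}$ has it only if $t_\omega$ is conservative.
But $t_\omega$ is a reflective localisation by Proposition \ref{prop:tower}, and is not an equivalence by Theorem \ref{thm:length}.
Hence it is not conservative.
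\end{proof}

\subsection{Presentable fixed points}

\begin{definition}
Let $(\sV,\nu)$ be a fixed point.
A morphism of $\sV$ is an \emph{$\infty$-surjection} if it belongs to a class $B$ of morphisms with the following property: for each $u\in B$, the functor $\nu u$ is surjective and acts on homs by members of $B$.
\end{definition}

In $\Cind$, this is the usual condition of being surjective on all iterated homs.

\begin{theorem}\label{thm:unicity}
Let $\sV$ be a fixed point in $\SymMonPres$.
The unique homomorphism $U:\sV\to\Ccoind$ is a reflective localisation, and it exhibits $\Ccoind$ as the localisation of $\sV$ at the $\infty$-surjections.
In particular, $U$ is an equivalence if and only if every $\infty$-surjection of $\sV$ is invertible.
\end{theorem}
\begin{proof}
Each $q_\alpha:\sV\to T_\alpha$ inverts the $\infty$-surjections.
This follows by induction on $\alpha$, using $q_{\alpha+1}\simeq(q_\alpha)_*\circ\nu$ and \ref{E:completion} at successors.
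By Corollary \ref{cor:conservative}, $U$ inverts them as well.
The case $\sV=\Ccoind$ shows that the $\infty$-surjections of $\Ccoind$ are invertible.

By Theorem \ref{thm:terminal-pres}, $U$ has a right adjoint $G$.
The two fixed point structures identify $U$ with $U_*$, and hence identify the adjunction $U\dashv G$ with $U_*\dashv G_!$.
By Lemma \ref{lem:adjunction}, each unit is then surjective and acts on homs by units.
So the units are $\infty$-surjections, and for the same reason so are the counits.
The counits lie in $\Ccoind$, so they are invertible and $G$ is fully faithful.

A reflective localisation is the universal functor inverting its units.
The units of $U$ are $\infty$-surjections and $U$ inverts all $\infty$-surjections, so it is also the universal functor inverting the latter.
\end{proof}

To complete Theorem \ref{thm:B}, we construct many fixed points between $\Cind$ and $\Ccoind$.
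For a small infinite cardinal $\kappa$, order the free abelian group on generators $(v_i)_{i<\kappa}$ by the sign of the nonzero coefficient of largest index.
Let $P_\kappa$ be its monoid of nonnegative elements.
Example \ref{ex:monoid} constructs a strict $\omega$-category $M_\kappa$ with object set $P_\kappa$, whose only invertible arrows are identities.
Writing $M_\kappa^+$ for the full subcategory on the nonzero elements, its homs are
\[
M_\kappa(a,a)=M_\kappa,\qquad M_\kappa(a,b)=M_\kappa^+\quad(a\neq b),
\]
and composition of $1$-cells is addition.

\begin{lemma}\label{lem:null}
Let $\mu<\kappa$ be infinite cardinals, let $A\in\{M_\kappa,M_\kappa^+\}$, and let $Y\in\{M_\mu,M_\mu^+\}$.
Then $\Map(Z,Y)\to\Map(A\times Z,Y)$ is an equivalence for all $Z\in\Cind$.
\end{lemma}
\begin{proof}
First, every homomorphism $P_\kappa\to P_\mu$ is zero.
Indeed, it extends to an order-preserving homomorphism $\psi$ of groups.
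Given $l<\kappa$, counting gives $l<i<j<\kappa$ with $\psi v_i=\psi v_j$.
Then $0\leq v_l\leq v_j-v_i$ forces $\psi v_l=0$.

Next, every strict functor $A\to Y$ is constant.
The endomorphisms of any cell form the monoid $P_\kappa$ in $A$ and the monoid $P_\mu$ in $Y$, so the functor sends endomorphisms to identities.
Each arrow of $A$ admits an arrow in the opposite direction, so its image is invertible, and hence an identity.
Any two objects of $A$ are joined by an arrow, so the functor is constant.

The lemma asserts that the map $Y\to Y^A$ to the internal hom is an equivalence, so we may take $Z$ to be a globe.
The mapping spaces are then sets of strict functors.
Let $\varphi:A\times Z\to Y$ be a strict functor, and let $(u,w)$ be a cell of positive dimension, running from the object $(a,z)$ to the object $(a',z')$.
This cell is the composite along an object of $(u,\id_z)$ and $(\id_{a'},w)$, and also of $(\id_a,w)$ and $(u,\id_{z'})$.
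Since $\varphi(-,z)$ and $\varphi(-,z')$ are constant, we get $\varphi(u,w)=\varphi(\id_a,w)=\varphi(\id_{a'},w)$.
As any two objects of $A$ are joined by an arrow, $\varphi$ factors uniquely through $Z$.
\end{proof}

\begin{theorem}\label{thm:many}
There are pairwise inequivalent fixed points $\sV_\kappa$ in $\SymMonPres$, indexed by the small infinite cardinals, each of which is a reflective localisation of $\Cind$.
\end{theorem}
\begin{proof}
In this proof, an \emph{ideal} is an accessible reflective subcategory of $\Cind$ that is closed under all the functors $(-)^Z$.
Equivalently, its reflector preserves finite products, and so is a morphism of $\SymMonPres$.
A countable intersection of ideals is an ideal.

Let $\sV^0$ consist of those $X$ for which $X\to X^A$ is an equivalence for both $A=M_\kappa$ and $A=M_\kappa^+$.
This is an ideal, being the localisation at the maps $A\times D_k\to D_k$.
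Put $\sV^{n+1}=\sV^n\Cat$, which is again an ideal by Lemma \ref{lem:adjunction}.
The reflector onto $\sV^1$ sends each such $A$ to a nonempty category with terminal homs, that is, to $*$.
It therefore inverts $A\times D_k\to D_k$, so $\sV^1\subseteq\sV^0$.
It follows that the $\sV^n$ decrease, and the ideal $\sV_\kappa=\bigcap_n\sV^n$ satisfies
\[
\sV_\kappa\Cat=\bigcap_n\sV^{n+1}=\sV_\kappa.
\]
By Lemma \ref{lem:adjunction}, its reflector $L_\kappa$ satisfies $(L_\kappa)_*\simeq L_\kappa$, and so is a homomorphism of fixed points.

Let $\mu<\kappa$.
By \ref{E:initial}, an equivalence of fixed points $\sV_\mu\simeq\sV_\kappa$ would commute with the reflectors.
Now $L_\mu M_\mu\simeq *$.
However, all iterated homs of $M_\mu$ lie in the ideal $\sV^0$ defined for $\kappa$, by Lemma \ref{lem:null}.
So $M_\mu\in\sV_\kappa$, and $L_\kappa M_\mu\simeq M_\mu$ is not terminal.
\end{proof}

\appendix
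\section{Technicalities on strict and finite-dimensional categories}\label{adx}

\subsection{Strict \texorpdfstring{$\omega$}{omega}-categories from semigroups}

A strict $n$-category or $\omega$-category is \emph{gaunt} if its only strictly invertible arrows are identities.
Gaunt $n$-categories form a full subcategory of $\Cat_{(\infty,n)}$ \cite{BSP21}, compatibly with products, with homs, and with discarding top cells.
Passing to the limit, gaunt $\omega$-categories form a full subcategory of $\Cind$.

\begin{lemma}\label{lem:semigroup}
Let $P$ be a commutative semigroup.
Suppose given subsets $D(a,b)\subseteq P$ and elements $1_a\in D(a,a)$, for $a,b\in P$, such that:
\begin{enumerate}[label=(\roman*)]
\item $D(a,b)D(b,d)\subseteq D(a,d)$;
\item $D(a,b)D(a',b')\subseteq D(aa',bb')$ and $1_a1_{a'}=1_{aa'}$;
\item $1_ec=c$ for all $c\in D(a,b)$, provided that either $e\in\{a,b\}$, or $ea=a$ and $eb=b$.
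\end{enumerate}
Then there is a strict $\omega$-category $M$ with object set $P$, carrying a commutative and associative multiplication that extends that of $P$, such that $M(a,b)$ is the full subcategory of $M$ on $D(a,b)$.
The identity of $a$ is $1_a$.
Both composition and the action of the multiplication on homs are given by the multiplication of $M$.
\end{lemma}
\begin{proof}
We construct strict $n$-categories $M^n$ with object set $P$ and with such a multiplication, subject to one further condition:
\begin{itemize}
\item[$(\dagger)$] for each $e\in P$, multiplication by $e$ is the identity functor on the full subcategory $\{a:ea=a\}$.
\end{itemize}
Take $M^0=P$.
Given $M^n$, let $M^{n+1}(a,b)$ be its full subcategory on $D(a,b)$.
By (i), the multiplication of $M^n$ defines an associative composition.
By (iii) and $(\dagger)$, the elements $1_a$ are identities.
By (ii), multiplying objects in $P$ and homs in $M^n$ defines a map $M^{n+1}\times M^{n+1}\to M^{n+1}$ that preserves identities.
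It preserves composition because the multiplication of $M^n$ is commutative and associative.
Multiplication by $e$ acts on homs as multiplication by $1_e$, so $(\dagger)$ for $M^{n+1}$ follows from (iii) and $(\dagger)$ for $M^n$.

By induction, discarding the top cells of $M^{n+1}$ gives $M^n$ with its multiplication.
The $M^n$ therefore assemble into the required $M$.
\end{proof}

\begin{example}\label{ex:ordinal}
Let $P$ be an ordinal $\gamma$ with the operation $\wedge$.
Put $1_a=a$ and
\[
D(a,b)=\{c: c<a\wedge b\ \text{ or }\ c=a=b\}.
\]
Condition (iii) holds because $c\leq a\wedge b\leq e$.
The inclusions in (i) and (ii) are clear when both factors satisfy the strict inequality.
In (i), if one factor is of the second kind, then the product equals the other factor.
In (ii), suppose that one factor is $e\in D(e,e)$ and the other is $c\in D(a,b)$.
If $e\leq c$, then $c\wedge e=a\wedge e=b\wedge e$.
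If $c<e$, then $c\wedge e=c\in D(a\wedge e,b\wedge e)$.

The resulting $\omega$-category is $X_\gamma$.
It is gaunt, because a non-identity $c:a\to b$ satisfies $g\wedge c<a$ for all $g$.
Multiplication by $a$ is a retraction onto $X_{a+1}$ by $(\dagger)$.
\end{example}

\begin{example}\label{ex:monoid}
Let $P=P_\kappa$ and $1_a=0$.
Put $D(a,a)=P$, and $D(a,b)=P\setminus\{0\}$ for $a\neq b$.
A sum in $P$ vanishes only if both summands do.
This gives (i) and (ii), and shows that the resulting $\omega$-category $M_\kappa$ is gaunt.
Condition (iii) is immediate.
\end{example}

\subsection{Recognising finite-dimensional categories}

The idea of characterising the globes intrinsically comes from Barwick and Schommer-Pries \cite{BSP21}.

\begin{lemma}\label{lem:rigid}
Let $\sA$ and $\sB$ be replete full subcategories of $\Cind$ containing $\Cat_{<\omega}$.
Then every equivalence $\varphi:\sA\to\sB$ carries $\Cat_{<n}$ onto $\Cat_{<n}$, for each $n<\omega$.
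\end{lemma}
\begin{proof}
An object lies in $\Cat_{<n}$ exactly when it is local with respect to $\partial D_k\to D_k$ for all $k\geq n$.
It therefore suffices to show that $\varphi$ preserves each of these morphisms up to equivalence.
We argue by induction on $k$, for all $\sA$, $\sB$ and $\varphi$ at once.
The case $k=0$ holds because $\varphi$ preserves initial and terminal objects.
In particular, $\varphi$ commutes with $\Ob=\Map(*,-)$.

Let $\sP(\sA)$ be the $\infty$-category of bipointed objects $(X,x,y)$ of $\sA$ such that $\Ob X$ is the discrete two-element set $\{x,y\}$, and the full subcategories on $x$ and on $y$ are terminal.
Since $\sA$ contains the globes, the full subcategory on $x$ is terminal exactly when, for each $W\in\sA$, the space of maps $W\to X$ sending every object to $x$ is contractible.
The same goes for $y$.
Hence $\varphi$ induces an equivalence $\sP(\sA)\simeq\sP(\sB)$.

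For such an $X$, one of $X(x,y)$ and $X(y,x)$ is empty, since otherwise $x\simeq y$.
So every object of $\sP(\sA)$ is $(\Sigma Y,0,1)$ or $(\Sigma Y,1,0)$, with $Y$ in $\sA'=\{Y:\Sigma Y\in\sA\}$.
The two families meet only in the initial object $\Sigma\emptyset$.
Once it is removed, they are the two connected components of what remains, because each has a terminal object $\Sigma*$ and there are no maps between them.

After exchanging the base points in $\sP(\sB)$ if necessary, $\varphi$ therefore preserves the first family.
As $\Sigma$ is fully faithful into bipointed objects, we obtain an equivalence $\varphi':\sA'\to\sB'$ with $\varphi\Sigma\simeq\Sigma\varphi'$.
Both $\sA'$ and $\sB'$ contain $\Cat_{<\omega}$, so $\varphi'$ preserves $\partial D_k\to D_k$ by induction.
Hence $\varphi$ preserves its suspension $\partial D_{k+1}\to D_{k+1}$.
\end{proof}

\end{document}
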